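# A short proof of the geometry of reachability in continuous VASS

Claude

*Autonomous unpublished manuscript*

## Abstract

Almagor, Ghosh, Leys and Pérez showed that the reachability set of a linear path scheme in a continuous vector addition system with states (VASS) is a Minkowski sum of a partly open zonotope and relatively open cones with the origin added. We derive their theorem from one elementary lemma that treats cones, zonotopes and boundary faces together. We also give short, self-contained proofs of its applications, with and without nonnegativity constraints: short schemes witness reachability, and reachability along a scheme is decidable in polynomial time. The algorithm is a single linear program.

## 1. Definitions and statements

All vectors, scalars and intervals are rational.

A *continuous VASS* is a finite directed graph $(Q,T)$ with labels $\ell:T\to\mathbb Q^d$. Paths may repeat states and transitions. A *cycle* is a nonempty path that ends where it starts. A path is *simple* if it repeats no state. A cycle is *simple* if its only repetition is its endpoint.

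A *run* along a path with labels $g_1,\dots,g_m$ adds $\alpha_1g_1,\dots,\alpha_mg_m$ in turn to a vector of $d$ counters, with coefficients $\alpha_i\in(0,1]$. It is *nonnegative* if all its counter vectors are nonnegative. For a path or set of paths $L$, let $\operatorname{Reach}(L)$ be the set of total effects $\sum_i\alpha_ig_i$ of its runs, with no sign constraint.

A *linear path scheme*, or *scheme*, is a regular expression
$$\sigma=\pi_0\chi_1^*\pi_1\cdots\chi_n^*\pi_n,$$
where the $\chi_i$ are cycles and $\pi_0\chi_1\pi_1\cdots\chi_n\pi_n$ is a path. We write $\chi^+$ for one or more repetitions of $\chi$.

For a finite list $G=(g_1,\dots,g_m)$, put
$$\operatorname{zono}G=\sum_i[0,1]\,g_i,\qquad \operatorname{cone}G=\sum_i[0,\infty)\,g_i,\qquad s_G=\sum_i g_i .$$
The relative interior $\operatorname{relint}K$ is the interior of $K$ in its affine hull. A *face* of $K$ is a nonempty set $K\cap\{h=0\}$, where $h$ is affine and nonnegative on $K$. In particular, $K$ is a face of itself. Let $\operatorname{adj}G$ consist of $s_G$ and the relative interiors of the proper faces of $\operatorname{zono}G$ that contain $s_G$.

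As in [1], $G(\chi)$ is the set of labels of an iterated cycle $\chi$. For a path $\pi$ taken once, $G(\pi)$ is obtained from its list of labels by dropping zeros and replacing each class of positively proportional labels by its sum.

The main theorem of [1] is the following.

**Theorem 1 (geometry).**

1. For every cycle $\chi$, $\ \operatorname{Reach}(\chi^*)=\{0\}\cup\operatorname{relint}\operatorname{cone}G(\chi)$.
2. For every path $\pi$, $\ \operatorname{Reach}(\pi)=\operatorname{relint}\operatorname{zono}G(\pi)\cup\operatorname{adj}G(\pi)$.
3. Let $\sigma$ be a scheme and $\pi=\pi_0\cdots\pi_n$. Partition $\{1,\dots,n\}$ into classes $I_1,\dots,I_k$ such that the sets $G(\chi_i)$ within each class have the same linear span. Then
$$\operatorname{Reach}(\sigma)=\Big(\operatorname{relint}\operatorname{zono}G(\pi)\cup\operatorname{adj}G(\pi)\Big)+\sum_{j=1}^k\Big(\{0\}\cup\operatorname{relint}\operatorname{cone}\bigcup_{i\in I_j}G(\chi_i)\Big).$$

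We prove its two applications in the following form.

**Theorem 2 (short schemes).** For every path $\pi$ there is a scheme $\sigma$ of each of the following two kinds, with the same endpoints and the same set of transitions as $\pi$.

* (a) All $\pi_i$ and $\chi_i$ are simple, $n\le|T|$, and $\operatorname{Reach}(\pi)\subseteq\operatorname{Reach}(\sigma)$.
* (b) The path $\pi_0\cdots\pi_n$ is simple, $n\le|Q|$, and $|\chi_i|\le2|Q||T|$ for all $i$. Whenever there is a nonnegative run from $x$ to $y$ along $\pi$, there is one along a path of $\sigma$.

**Theorem 3 (algorithm).** Given a scheme $\sigma$ and vectors $x,y$, with numbers in binary and $d$ part of the input, one can construct in polynomial time a linear program that is feasible exactly when some run along $\sigma$ leads from $x$ to $y$. The same holds for nonnegative runs. Hence both problems are in P.

Guessing a scheme from Theorem 2 and applying Theorem 3 puts both reachability problems for general continuous VASS in NP.

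## 2. Previous work and what is new

Fraca and Haddad [4] characterised reachability in continuous Petri nets. Blondin and Haase [3] extended this to continuous VASS and proved NP-completeness; see [5] for an extension to pushdown systems. Ajdarów, Balasubramanian and Orlikowski [6] recently classified the complexity in fixed dimension.

Theorem 1, the existence of short schemes, and the polynomial bound for nonnegative reachability along schemes are due to Almagor, Ghosh, Leys and Pérez [1, 2]. Their preprint [1] has $n\le d|T|^{d+1}$ in Theorem 2(a), and cycle length at most $4|Q|(|T|+d+2)(d|T|^{d+1}+1)$ in Theorem 2(b). The published versions [2] announce short schemes without fixing the dimension, so we claim no novelty for removing that restriction. The comparisons below are with the proofs in [1].

Our contribution is the simplification of the proofs.

**Theorem 1.** The proof in [1] uses two lemmas that regroup coefficients, a change of basis with norm estimates for cones, and a minimal-counterexample argument for the interior of a zonotope. It also needs a separate argument for faces, and an induction on a lemma about sums of cones.

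Lemma 4 below replaces these steps. It also proves that the remaining boundary points of the zonotope are unreachable, a direction not written out in [1].

Moving a point slightly away from $s_G$ is a standard device of convex analysis (compare [7, Theorem 6.4]), and [1] uses it to show that certain points are reachable. The observation here is that this move *characterises* both sides of the desired identities, for cones and zonotopes alike.

**Theorem 2.** Part (a) needs two rewriting rules and no counting of subspaces. In [1], part (b) is derived from part (a), the proof of [3, Proposition 4.5], and three further lemmas. We obtain it by erasing loops, using only the sign criterion of Lemma 5. The resulting cycle length is optimal up to a constant factor (Remark 6).

**Theorem 3.** One linear program replaces the decision procedure for convex semilinear Horn clauses that [1] imports from [3].

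For Theorems 1–3 we use only two textbook facts [8, Chapters 7, 10 and 13].

* **(F1)** Each of $\operatorname{zono}G$ and $\operatorname{cone}G$ is the solution set of finitely many non-strict affine inequalities.
* **(F2)** A rational linear program with a finite optimum has an optimal solution of polynomial bit size, and linear programming is in P.

Theorem 1 uses only (F1), Theorem 2 uses neither, and Theorem 3 uses only (F2).

## 3. Proof of the main theorem

Fix a list $g_1,\dots,g_m$, in which zeros and repetitions are allowed. Let $A$ be either $[0,1]$ or $[0,\infty)$, and put
$$K=\sum_iA\,g_i,\qquad K^+=\sum_i(A\setminus\{0\})\,g_i,\qquad s=\sum_ig_i\in K^+ .$$

**Lemma 4.** $K^+$ is the union of the relative interiors of the faces of $K$ that contain $s$. If $A=[0,\infty)$, this union is $\operatorname{relint}K$.

*Proof.* We show that, for $x\in K$, membership in each of the two sets is equivalent to
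$$x+\varepsilon(x-s)\in K\quad\text{for some }\varepsilon>0.\tag{$*$}$$

*Coefficients.* Suppose $x=\sum a_ig_i$ with positive $a_i\in A$. Then $x+\varepsilon(x-s)$ has coefficients $a_i+\varepsilon(a_i-1)$, which lie in $A$ for small $\varepsilon$. Conversely, suppose $x+\varepsilon(x-s)=\sum b_ig_i$ with $b_i\in A$. Then $x$ has coefficients $(b_i+\varepsilon)/(1+\varepsilon)$, which are positive and lie in $A$.

*Faces.* Suppose $x\in\operatorname{relint}F$ for a face $F$ containing $s$. Then $x+\varepsilon(x-s)$ lies in the affine hull of $F$, and hence in $F$ for small $\varepsilon$.

Conversely, assume $(*)$. By (F1), write $K=\{h_1\ge0,\dots,h_r\ge0\}$. Let $F$ be the subset of $K$ on which all the $h_k$ with $h_k(x)=0$ vanish. It is a face, defined by the sum of these functions. The other $h_k$ are positive near $x$, so $x\in\operatorname{relint}F$. Whenever $h_k(x)=0$, we have
$$0\le h_k\big(x+\varepsilon(x-s)\big)=-\varepsilon\,h_k(s)\le0 .$$
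Thus $s\in F$, which proves the first claim.

Finally, let $A=[0,\infty)$, and let $h$ define a face containing $s$. Both points $s\pm g_i$ lie in $K$, so $h$ is constant in every direction $g_i$. It therefore vanishes on $K$, and the face is $K$ itself. ∎

**Proof of Theorem 1.**

(1) Let $g_1,\dots,g_m$ be the labels along $\chi$. For $k\ge1$ we have $\operatorname{Reach}(\chi^k)=\sum_i(0,k]\,g_i$. Hence
$$\operatorname{Reach}(\chi^+)=\sum_i(0,\infty)\,g_i.\tag{1}$$
By Lemma 4, this is $\operatorname{relint}\operatorname{cone}G(\chi)$. Zero repetitions contribute $\{0\}$.

(2) By definition, $\operatorname{Reach}(\pi)=K^+$ for the list of labels along $\pi$ and $A=[0,1]$. Lemma 4 gives the required description in terms of $K$ and $s$ alone. Passing to $G(\pi)$ changes neither $K$ nor $s$, since $[0,1]g+[0,1]cg=[0,1](1+c)g$ for $c\ge0$.

(3) Addition commutes, so
$$\operatorname{Reach}(\sigma)=\operatorname{Reach}(\pi)+\sum_i\operatorname{Reach}(\chi_i^*).$$
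Part (2) describes the first summand. Fix a class $I$, and for nonempty $J\subseteq I$ let $C_J=\operatorname{cone}\bigcup_{i\in J}G(\chi_i)$. By equation (1) and Lemma 4, using exactly the cycles in $J$ contributes $\operatorname{relint}C_J$. The cones $C_J\subseteq C_I$ have the same affine hull, so $\operatorname{relint}C_J\subseteq\operatorname{relint}C_I$. Taking the union over all choices, including the choice of no cycle, the class contributes exactly $\{0\}\cup\operatorname{relint}C_I$. ∎

## 4. Short schemes

**Proof of Theorem 2(a).** Consider an expression $E=\pi_0\chi_1^+\pi_1\cdots\chi_n^+\pi_n$, and let $S$ be the set of transitions in its cycles. By equation (1),
$$\operatorname{Reach}(E)=\operatorname{Reach}(\pi_0\cdots\pi_n)+\sum_{t\in S}(0,\infty)\,\ell(t).$$
Start with $E=\pi$ and apply the following rules for as long as possible.

* If some $\pi_i$ is not simple, it has a simple cycle $\chi$ as a factor. Replace that factor by $\chi^+$. This can only enlarge $\operatorname{Reach}(E)$.
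* If every transition of some $\chi_i$ also occurs in another of the cycles, delete $\chi_i^+$. This preserves $S$, and hence $\operatorname{Reach}(E)$.

Both rules preserve the endpoints and the set of transitions. Both decrease the pair $(|\pi_0\cdots\pi_n|,\,n)$ lexicographically, so the process stops. At that point all paths and cycles are simple, and each cycle has a transition that occurs in no other cycle. Thus $n\le|T|$. Replace each $+$ by $*$. ∎

For a cycle $\chi$, let $\operatorname{In}(\chi)$ be the set of counters whose first nonzero update along $\chi$ is negative. Let $\operatorname{Out}(\chi)$ be the set of counters whose last nonzero update is positive.

The next lemma is an explicit single-cycle form of the criterion in [3, 4]. Its three-phase proof follows the idea of those papers. The role of first and last occurrences of transitions is also familiar from that line of work [3, 5].

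**Lemma 5.** Let $x,y\ge0$. There is a nonnegative run from $x$ to $y$ along $\chi^+$ if and only if
$$y-x\in\operatorname{Reach}(\chi^+),\qquad x_j>0\ \text{ for } j\in\operatorname{In}(\chi),\qquad y_j>0\ \text{ for } j\in\operatorname{Out}(\chi).$$

*Proof.* The conditions are necessary because a counter must be positive just before a decrement and just after an increment.

For sufficiency, let $g_1,\dots,g_m$ be the labels along $\chi$, and write $y-x=\sum a_ig_i$ with all $a_i>0$. Ignore the counters that $\chi$ never changes.

Make a first pass from $x$ with coefficients $\varepsilon,\varepsilon^2,\dots,\varepsilon^m$. Each counter either starts positive or has a positive first update, which dominates all later updates when $\varepsilon$ is small. So for small $\varepsilon>0$ this pass is nonnegative and ends at a strictly positive vector $x'$. Symmetrically, a last pass with coefficients $\varepsilon^m,\dots,\varepsilon$ leads nonnegatively from a strictly positive vector $y'$ to $y$.

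Choose $\varepsilon$ small enough that also $b_i=a_i-\varepsilon^i-\varepsilon^{m+1-i}>0$ for all $i$. Then $y'-x'=\sum b_ig_i$. Join $x'$ to $y'$ by $N$ passes with coefficients $b_i/N$. Each pass starts on the segment $[x',y']$ and stays within distance $\frac1N\sum b_i\|g_i\|$ of its start. Both ends of the segment are strictly positive. So for large $N$, all counters stay positive and all coefficients are at most $1$. ∎

**Proof of Theorem 2(b).** Cut $\pi$ at the last visit to its initial state, take the next transition, and repeat. This gives
$$\pi=\chi_0\,t_1\,\chi_1\cdots t_k\,\chi_k,$$
where $t_1\cdots t_k$ is a simple path and each $\chi_i$ is empty or a cycle. In particular, $k+1\le|Q|$.

In each nonempty $\chi_i$, mark the first and the last occurrence of every transition. There are at most $2|T|$ marks, and they include the first and last positions. Erase cycles from each gap between consecutive marks until the gap is a simple path. The result is a cycle $\theta_i$ at the same state, of length at most $2|Q||T|$.

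The cycles $\theta_i$ and $\chi_i$ have the same set of transitions, so $\operatorname{Reach}(\theta_i^+)=\operatorname{Reach}(\chi_i^+)$ by equation (1). The first and last nonzero updates of each counter occur at marked positions, so $\operatorname{In}$ and $\operatorname{Out}$ are also unchanged. By Lemma 5, any nonnegative run along $\chi_i$ can be replaced by one along $\theta_i^+$ with the same endpoints. Take $\sigma=\theta_0^*t_1\theta_1^*\cdots t_k\theta_k^*$, omitting $\theta_i^*$ when $\chi_i$ is empty. ∎

**Remark 6 (the order $|Q||T|$ is optimal when $d$ is unrestricted).** Take two sets $U,W$ of $k\ge2$ states each, with all $m=k^2$ edges $e_0,\dots,e_{m-1}$ from $U$ to $W$. Add a zero-labelled return path on $k$ new states, with zero-labelled edges from all of $W$ to its start and from its end to all of $U$. Then $|Q||T|=\Theta(k^3)$.

Let $e_i$ subtract $1$ from counter $i$, add $1$ to counter $i+1\bmod m$, and add $1$ to an extra counter. Start in $U$ with value $1$ in counter $0$ and value $0$ elsewhere. Nonnegative runs can make the extra counter arbitrarily large.

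Iterating a cycle that omits some $e_i$ raises the extra counter by less than $m$, because the unit of mass can then only advance along a line of $m$ counters. So any finite family of schemes that witnesses all nonnegative reachability has a cycle containing every $e_i$. That cycle traverses the return path at least $m$ times, and so has length at least $k^3$.

## 5. One linear program

**Proof of Theorem 3.** Write $\sigma=B_1\cdots B_r$, where each block is a single transition or a starred cycle. Introduce vector variables $z_0,\dots,z_r$, and a variable $a_e\ge0$ for each occurrence $e$ of a transition in the expression $\sigma$. Impose
$$z_0=x,\qquad z_r=y,\qquad z_k=z_{k-1}+\sum_{e\in B_k}a_e\,\ell(e)\quad(1\le k\le r).$$
For nonnegative runs, also impose $z_k\ge0$ for all $k$.

For a block $B_k=\chi^*$, let $V_k$ be the set of its variables $a_e$. For nonnegative runs, add to $V_k$ the coordinates of $z_{k-1}$ in $\operatorname{In}(\chi)$ and those of $z_k$ in $\operatorname{Out}(\chi)$. Every variable in $V_k$ is constrained to be nonnegative.

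By equation (1) and Lemma 5, the required run exists exactly when these constraints have a solution such that:

* (i) $0<a_e\le1$ for each single-transition block $e$;
* (ii) for each starred block $B_k$, either all its $a_e$ are zero or all variables in $V_k$ are positive.

We linearise these conditions by the standard big-$M$ device. Suppose a solution exists, and fix the alternative it takes in each instance of (ii). Replace every strict inequality $v>0$ by $v\ge\delta$, and maximise $\delta$ subject to $\delta\le1$. The optimum is positive. By (F2), it is attained at a point whose bit size is bounded by a fixed polynomial $p$ in the input length $L$, whichever alternatives were fixed.

So with $M=2^{p(L)}$, there is a solution whose nonzero entries all have absolute value in $[1/M,M]$. It satisfies:

* (i′) $1/M\le a_e\le1$ for each single-transition block $e$;
* (ii′) $a_e\le M^2v$ for each starred block $B_k$, each $e\in B_k$ and each $v\in V_k$.

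Conversely, (i′) implies (i). Also (ii′) implies (ii), since one positive $a_e$ forces all of $V_k$ to be positive. The initial constraints together with (i′) and (ii′) form the required linear program. It has polynomial size because $M$ has polynomially many bits. ∎

## 6. Zero tests

The last theorem in the main text of [1] is independent of the geometry: if states may test a counter for zero, reachability along schemes is NP-hard already for $d=2$. For completeness we give their reduction from Exact Cover [9], with one change. Dividing instead of multiplying removes the need for their exponent parameter.

Identify the ground set with the first few primes, and let $D$ be their product. Let $D_i$ be the product of the primes in the $i$-th given subset. These numbers have polynomial bit size.

For each $i$, take a state $p_i$ that tests counter 2 and a state $q_i$ that tests counter 1. Form a starred cycle with label $(-D_i,1)$ from $p_i$ to $q_i$ and label $(1,-1)$ back. Join $p_i$ to $p_{i+1}$ with label $0$.

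From $(u,0)$ with $0<u\le1$, the tests force both coefficients of a pass to equal $u/D_i\in(0,1]$. The pass is nonnegative and ends at $(u/D_i,0)$. So under either semantics, $(1,0)$ reaches $(1/D,0)$ exactly when $\prod_iD_i^{k_i}=D$ for some $k_i\in\mathbb N$. By unique factorisation, this holds exactly when an exact cover exists. ∎

## References

1. S. Almagor, A. Ghosh, T. Leys, G. A. Pérez. *The geometry of reachability in continuous vector addition systems with states.* arXiv:2210.00785, October 2022.
2. Published versions of [1]: MFCS 2023, LIPIcs 272, 11:1–11:13; *Information and Computation* 304 (2025), 105298.
3. M. Blondin, C. Haase. *Logics for continuous reachability in Petri nets and vector addition systems with states.* LICS 2017.
4. E. Fraca, S. Haddad. *Complexity analysis of continuous Petri nets.* Fundamenta Informaticae 137 (2015), 1–28.
5. A. R. Balasubramanian, R. Majumdar, R. S. Thinniyam, G. Zetzsche. *Reachability in continuous pushdown VASS.* POPL 2024; arXiv:2310.16798.
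6. M. Ajdarów, A. R. Balasubramanian, Ł. Orlikowski. *Reachability in fixed-dimensional continuous VASS.* CONCUR 2026; arXiv:2606.30042.
7. R. T. Rockafellar. *Convex Analysis.* Princeton University Press, 1970.
8. A. Schrijver. *Theory of Linear and Integer Programming.* Wiley, 1986.
9. R. M. Karp. *Reducibility among combinatorial problems.* In Complexity of Computer Computations, 1972, 85–103.
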